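\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\name}{\mathsf{name}}

\title{Sublinear-Space Distance Labeling using Port Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a distance labeling, every node of a graph receives a bit string, and two such strings suffice to compute the distance between their owners. Gawrychowski, Kosowski and Uzna\'nski proved that, for any $T\le n$, graphs with $n$ nodes and average degree $\Delta$ have labels of $\bigo(\frac nR\log R)$ bits with decoding time $\bigo(T)$, where $R=\log T/\log\Delta$. Their proof passes through an auxiliary weighted graph of bounded degree and relies on succinct rank and select structures.

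We give a short, direct proof of the whole tradeoff which needs neither. The idea is to measure a walk by the number of bits in its port numbers, instead of by its number of edges. Fewer than $2^t$ nodes are then less than $t$ bits away from any node, whatever the degrees, while a whole shortest-path tree costs only $\bigo(n\log\Delta)$ bits. It is therefore enough to place one hub for every $t$ bits of the tree. The labels are plain tables of words, and the proof quotes no earlier result. The same lemma yields the $2$-additive scheme of those authors for general graphs.
\end{abstract}

\section{Introduction}

A \emph{distance labeling} of an undirected, unweighted graph $G=(V,E)$ spreads the metric $\delta$ of the graph over its nodes. Each node holds a binary label, and a decoder that sees only the labels of $u$ and $v$ must output $\delta(u,v)$. The quality of a scheme is described by its \emph{size}, the length of the longest label, and by its \emph{decoding time}. General graphs on $n$ nodes need size $\Theta(n)$~\cite{GPPR}, so shorter labels require a restricted class of graphs or an approximate answer.

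The usual way to obtain them is through \emph{hubs}~\cite{CHKZ}. A node $u$ records its distances to the members of some set $S(u)$, and a query is answered by
\begin{equation}\label{eq:hub}
\min_{w\in S(u)\cap S(v)} \delta(u,w)+\delta(w,v).
\end{equation}
This value is never too small, and it is correct when some common hub lies on a shortest $u$--$v$ path.

Gawrychowski, Kosowski and Uzna\'nski~\cite{GKU} used hubs to show that sparse graphs admit sublinear labels together with fast decoding. In their scheme a small ball around $u$ meets a thin set of breadth-first layers of $v$. Two obstacles separate this picture from a proof. First, low average degree does not make balls small: in a star, a ball of radius two is the whole graph. Second, a hub has to be stored in far fewer than $\log n$ bits and still be found quickly. They overcome the first obstacle by splitting nodes along edges of weight zero, and the second by the succinct bit-vectors of P\u{a}tra\c{s}cu~\cite{Succincter}.

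In this work we keep their plan of intersecting a small set near $u$ with a thin set chosen for $v$, and we remove both tools. Leaving a node of degree $d$ is charged about $\log d$ bits, the space needed to say which edge is taken. Balls in this measure are small in every graph, and sparsity is needed only to bound the sum of the charges. For the encoding, a few dummy hubs make all gaps short, after which fixed-length records suffice.

\subsection{Related Work}

\paragraph{Distance Labelings.}
For general graphs, Alstrup, Gavoille, Halvorsen and Petersen~\cite{AGHP} achieve size $\frac{\log 3}{2}n+o(n)$ with constant decoding time.\footnote{As in~\cite{GKU}, $\log x$ without a subscript stands for $\max(1,\log_2x)$.} The first sublinear labels for sparse graphs are due to Alstrup, Dahlgaard, Knudsen and Porat~\cite{ADKP}. They sample hubs at every distance scale and obtain size $\bigo(\frac nR\log^2R)$, where $R=\log n/\log\Delta$ and $\Delta$ is the average degree. The scheme of~\cite{GKU} saves a factor of $\log R$ and adds the tradeoff with time. It is the closest work to ours, and we know of no simpler earlier proof of its bound. Both papers handle average degree by node splitting, a reduction also used for distance oracles~\cite{AGH}.

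\paragraph{Distance Labeling with Hub Sets.}
Kosowski, Uzna\'nski and Viennot~\cite{KUV} showed that graphs of maximum degree three may need $n/2^{\bigo(\sqrt{\log n})}$ hubs per node on average. They also gave an upper bound in terms of the Ruzsa--Szemer\'edi function, which is not known to imply the bound of~\cite{GKU}, and related arbitrary labelings of sparse graphs to the Sum-Index communication problem. Kopelowitz, Korin and Roditty~\cite{KKR} recently extended this connection to approximate distances. As they note, exact labels of size $\bigo(n^{1-\varepsilon})$ for sparse graphs are still unknown.

\paragraph{Sources of the Techniques.}
Naming nodes along a spanning tree and storing differences of distances comes from~\cite{AGHP,GKU}. Tabulating short blocks is the ``Four Russians'' method; our version is close to those in~\cite{BFC,FV}. Cutting a weighted tree from the bottom up is classical, see e.g.~\cite{KM}. Port numbers are standard in compact routing, and products of degrees along walks are used to handle irregular graphs in~\cite{AHL}. The clustering in Section~\ref{sec:general} is a familiar step in the construction of additive spanners~\cite{ACIM,BKMP}. Our contribution is to select hubs by port-number length (Lemma~\ref{lem:hubs}), and to show that these elementary tools then prove the full theorem.

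\subsection{Our Results and Organization of the Paper}

Section~\ref{sec:prelim} fixes the model and shows how to store a set of hubs in three slowly varying arrays. This replaces the Elias codes and the rank and select structures of~\cite{GKU}. A lookup is a short scan rather than a constant-time operation, which is harmless because the decoder makes only $\bigo(\sqrt T)$ lookups.

Section~\ref{sec:sparse} proves the main theorem of~\cite{GKU}: size $\bigo(\frac nR\log R)$ and decoding time $\bigo(T)$ for every $T\le n$, where $R=\log T/\log\Delta$. The earlier argument treats bounded-degree graphs with weights in $\{0,1\}$, keeping track of both the weight and the number of edges of a path. It then reduces average degree to that case, and it has a separate scheme for $T<\Delta$. Here one construction, carried out in $G$ itself, covers all $T$ and $\Delta$. The tradeoff is unchanged, although the proof also allows a geometric mean of the degrees in place of $\Delta$ and gives a better dependence on edge weights.

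Section~\ref{sec:general} applies the same lemma to a different forest. This recovers the second theorem of~\cite{GKU}, a $2$-additive labeling of general graphs with size $\bigo(n\log^2\log T/\log T)$. All constructions are deterministic and run in polynomial time.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and Conventions.}
The graph has $n\ge2$ nodes. The decoder is a standard word RAM with words of $\Theta(\log n)$ bits. Each label consists of a constant number of tables of words, preceded by a header with the parameters and the addresses of the tables. The header also identifies the connected component of the node. If the two components differ, the decoder answers $\infty$, so we only discuss queries within one component. In a rooted forest, every node counts as its own ancestor.

\paragraph{Encoding Distances and Identifiers.}
Our only data structure is the following one.

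\begin{lemma}\label{lem:array}
Let $r\ge1$ be an integer. An array of $M\le 2n$ word-sized integers, in which consecutive entries differ by at most $r$, can be stored in $\bigo(M\log r+\sqrt n\log^2n)$ bits so that any entry can be read in constant time.
\end{lemma}

\begin{proof}
Let $k$ be the least integer with $(2r+1)^k>\sqrt n$. Then $1\le k=\bigo(\log n)$ and $\log n=\bigo(k\log r)$. Cut the array into blocks of $k$ entries, repeating the last entry to fill the last block. The \emph{shape} of a block is obtained by subtracting its first entry from all its entries. A shape is determined by $k-1$ consecutive differences, so there are at most $(2r+1)^{k-1}\le\sqrt n$ shapes.

Write out each shape that occurs, once. For each block, store its first entry and the address of its shape. Any entry of the array is now the sum of two stored numbers. We have used at most $2\lceil M/k\rceil+k\sqrt n$ words, which is within the claimed number of bits.
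\end{proof}

In each component, fix a walk $x_0,x_1,\ldots$ with fewer than $2n$ positions that visits all its nodes, for instance by going around a spanning tree. We call it the \emph{tour}, and let $\name(w)$ be the first position of $w$ in it.

\begin{lemma}\label{lem:table}
Let $r$ be an integer with $1\le r\le\lceil\log n\rceil$, and let $H$ be a set of $\bigo(n/r)$ nodes in the component of a node $v$. There is a table of $\bigo(\frac nr\log r)$ bits in which looking up $\name(w)$, for $w$ in this component, takes $\bigo(r)$ time and either returns $\delta(v,w)$ or fails. It never fails for $w\in H$.
\end{lemma}

\begin{proof}
Let $P$ be the increasing array of those positions of the tour that are names of nodes of $H$ or multiples of $r$. Define two more arrays by
\[
D[j]=\delta(v,x_{P[j]}),\qquad I[q]=\text{the index of $qr$ in $P$}.
\]
All three arrays have $\bigo(n/r)$ entries, and in each of them consecutive entries differ by at most $r$. For $P$, this is because all multiples of $r$ are present. For $D$, the tour joins $x_{P[j]}$ to $x_{P[j+1]}$ by at most $r$ edges. For $I$, at most $r$ entries of $P$ lie in $[qr,(q+1)r)$. Store the arrays by Lemma~\ref{lem:array}, noting that $\sqrt n\log^2n=\bigo(n/r)$.

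To look up $i=\name(w)$, scan $r$ entries of $P$ from index $I[\lfloor i/r\rfloor]$ on, stopping early if $P$ ends. Return $D[j]$ if some scanned $P[j]$ equals $i$, and fail otherwise. The scan finds $i$ whenever $i$ occurs in $P$.
\end{proof}

\section{Exact Distance Labeling in Sparse Graphs}\label{sec:sparse}

We now prove the main theorem of~\cite{GKU}.

\begin{theorem}\label{thm:main}
Let $1\le T\le n$ and $R=\frac{\log T}{\log\Delta}$. Graphs with $n$ nodes and average degree at most $\Delta$ have an exact distance labeling of size $\bigo(\frac nR\log R)$ with decoding time $\bigo(T)$.
\end{theorem}

The hubs are supplied by the next lemma. Its point is that the sets $N(u)$ are fixed before the forest is known.

\begin{lemma}\label{lem:hubs}
Let $G$ have $n$ nodes and average degree at most $\Delta$, and let $t\ge1$ be an integer. Each node $u$ can be given a set $N(u)$ of fewer than $2^t$ nodes of its component so that the following holds. Every rooted forest $F\subseteq G$ has a set $H$, consisting of its roots and at most $3n\log\Delta/t$ other nodes, such that each node $u$ of $F$ has an ancestor in $N(u)\cap H$.
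\end{lemma}

\begin{proof}
Give the edges of $G$ at a node $x$ the \emph{port numbers} $1,\ldots,\deg(x)$, each written with exactly $c(x)=\lceil\log_2(\deg(x)+1)\rceil$ bits. Call $c(x)$ the \emph{cost} of $x$. By concavity of the logarithm,
\begin{equation}\label{eq:cost}
\sum_{x}c(x)\le n\bigl(1+\log_2(\Delta+1)\bigr)\le 3n\log\Delta.
\end{equation}

The \emph{code} of a walk is the concatenation of the port numbers by which it leaves its successive nodes. Let $N(u)$ consist of the endpoints of all walks from $u$, including the empty one, whose code has fewer than $t$ bits. A walk from $u$ is determined by its code, since at the current node $x$ the next $c(x)$ bits name the next edge. Hence $|N(u)|<2^t$.

Now visit the nodes of $F$, children before parents. If the visited node $w$ is a root, or if what remains of its subtree has total cost at least $t$, add $w$ to $H$ and delete that subtree. The deleted subtrees partition the nodes of $F$. By~\eqref{eq:cost}, at most $3n\log\Delta/t$ non-roots enter $H$.

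Let $u$ belong to the subtree deleted at $w$. We claim that $w\in N(u)$. This is clear if $u=w$. Otherwise, let $y$ be the child of $w$ that is an ancestor of $u$. As $y$ survived its own visit, its subtree at that moment had cost less than $t$. That subtree contained every node of the tree path from $u$ to $w$ except $w$. The code of this path therefore has fewer than $t$ bits.
\end{proof}

To prove Theorem~\ref{thm:main}, set $t=\lceil\frac12\log T\rceil$ and $r=\lceil R\rceil$. Note that $r\le\lceil\log T\rceil\le\lceil\log n\rceil$.

\paragraph{Definition of the Labeling.}
Take the sets $N(u)$ from Lemma~\ref{lem:hubs}. For each node $v$, let $H(v)$ be the set that the lemma gives for a shortest-path tree of the component of $v$, rooted at $v$. Then
\[
|N(v)|=\bigo(\sqrt T),\qquad |H(v)|\le\min\{n,\,1+6n/R\}=\bigo(n/r).
\]
The label of $v$ has two parts:
\begin{enumerate}
\item the list of pairs $(\name(w),\delta(v,w))$ for $w\in N(v)$;
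\item the table of Lemma~\ref{lem:table} for $v$ and $H(v)$.
\end{enumerate}

\paragraph{Computing $\delta(u,v)$.}
Look up each node $w$ from the list of $u$ in the table of $v$, and return the least value of $\delta(u,w)+\delta(w,v)$ over the successful lookups. By the triangle inequality, no such value is below $\delta(u,v)$. By Lemma~\ref{lem:hubs}, some $w\in N(u)\cap H(v)$ is an ancestor of $u$ in the tree of $v$. Its lookup succeeds, and it lies on a shortest $u$--$v$ path, so the answer is exact.

\paragraph{Size of the Scheme.}
The list takes $\bigo(\sqrt n\log n)$ bits and the table takes $\bigo(\frac nr\log r)$ bits. Both are $\bigo(\frac nR\log R)$, because $R\le\log n$ and $R\le r<R+1$.

\paragraph{Complexity of the Decoding.}
There are $\bigo(\sqrt T)$ lookups of $\bigo(r)$ time each, for a total of $\bigo(\sqrt T\log T)=\bigo(T)$. This completes the proof of Theorem~\ref{thm:main}.\qed

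\medskip
Taking $T=n$ and $S(v)=N(v)\cup H(v)$ gives the bound of~\cite{GKU} on the number of hubs.

\begin{corollary}
Every graph with $n$ nodes and average degree at most $\Delta$ has hub sets of size $\bigo(n\log\Delta/\log n)$ for which~\eqref{eq:hub} is exact.
\end{corollary}

Two extensions come for free. First, the average degree is used only in~\eqref{eq:cost}. If $\Gamma$ is the geometric mean of the numbers $\deg(x)+1$, then $\sum_xc(x)\le2n\log\Gamma$. The theorem and the corollary thus hold with $\Gamma$, which is at most $\Delta+1$, in place of $\Delta$. Second, suppose that edges have integer lengths in $[1,W]$, with $W=n^{\bigo(1)}$. Lemma~\ref{lem:hubs} applies equally to weighted shortest-path trees, and the only change is that consecutive entries of $D$ differ by up to $rW$. The size becomes $\bigo(\frac nR(\log R+\log W))$, where~\cite{GKU} states $\bigo(\frac nR\log R\log W)$.

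\section{2-Additive Distance Labeling in General Graphs}\label{sec:general}

Now $G$ is arbitrary, and the decoder may return any value between $\delta(u,v)$ and $\delta(u,v)+2$. We apply Lemma~\ref{lem:hubs} inside a sparse subgraph. Again let $t=\lceil\frac12\log T\rceil$, and this time put $r=\lceil t/\log t\rceil\le t$.

Initially all nodes are \emph{free}. While some node has at least $t$ free neighbors, declare it a \emph{center} and \emph{attach} those neighbors to it; they are then no longer free. This creates at most $n/t$ centers and leaves every node with fewer than $t$ free neighbors. Let $G'$ be the spanning subgraph formed by the edges that still have a free endpoint and the edges joining attached nodes to their centers. It has at most $(t-1)n+n$ edges, so its average degree is at most $2t$. Take the sets $N(u)$ that Lemma~\ref{lem:hubs} gives for $G'$.

For each node $v$, define parent pointers on the component of $v$ in $G$. The roots are $v$ and the centers in this component. Any other node points to its center if it is attached, and to a neighbor one step closer to $v$ in $G$ if it is free. Following the pointers from $u$, we move along a shortest $u$--$v$ path of $G$ and then take at most one further edge, ending at a root. All these edges belong to $G'$, so the pointers form a rooted forest $F_v\subseteq G'$. Let $H(v)$ be the set that Lemma~\ref{lem:hubs} gives for $F_v$. Build the labels from $N(v)$ and $H(v)$ as in Section~\ref{sec:sparse}, with names and distances taken in $G$.

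\paragraph{Computing $\delta(u,v)$.}
The decoder is unchanged, so it never underestimates. Among its candidates is an ancestor $w$ of $u$ in $F_v$. This node lies on a shortest $u$--$v$ path or is adjacent to one, and so $\delta(u,w)+\delta(w,v)\le\delta(u,v)+2$.

\paragraph{Size of the Scheme.}
We have $|H(v)|\le1+n/t+3n\log(2t)/t=\bigo(n/r)$. A label therefore takes $\bigo(\sqrt n\log n+\frac nr\log r)=\bigo(n\log^2t/t)$ bits.

\paragraph{Complexity of the Decoding.}
As before, the time is $\bigo(r\sqrt T)=\bigo(T)$. We have thus reproved the second theorem of~\cite{GKU}.

\begin{theorem}
For $1\le T\le n$, graphs with $n$ nodes have a $2$-additive distance labeling of size $\bigo\bigl(n\frac{\log^2\log T}{\log T}\bigr)$ with decoding time $\bigo(T)$.\qed
\end{theorem}

\end{document}
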